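\documentclass[reqno,11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\gen}{\mathbf{g}}
\newcommand{\cM}{\mathbf{c}_{\mathrm{M}}}
\newcommand{\vg}{\mathrm{v}_g}
\newcommand{\Mg}{\mathcal{M}_{\mathbf{g}}}
\DeclareMathOperator{\inj}{inj}

\title[Convergence of Polyakov's partition function]
{A short proof of the convergence of Polyakov's partition function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

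\begin{abstract}
We give a short proof of the theorem of Guillarmou, Rhodes and Vargas that the
partition function of noncritical bosonic string theory converges over the
moduli space of Riemann surfaces of genus $\gen\geq 2$. One argument covers all
matter central charges $\cM\leq 1$, including the critical value $\cM=1$. It
rests on a Jensen inequality for Gaussian multiplicative chaos that is uniform
over moduli space, and on the law of the maximum of a Brownian bridge. It
requires no asymptotics of Green functions or eigenfunctions on degenerating
surfaces.
\end{abstract}

\maketitle

\section{Introduction}

In Polyakov's approach to string theory and $2d$ quantum gravity \cite{Po}, one
sums over all metrics on a closed surface $M$. According to David \cite{Da} and
Distler--Kawai \cite{DiKa}, the sum within a conformal class is Liouville quantum
field theory. What remains is an integral over the moduli space of conformal
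classes. This space is not compact, and the question is whether the integral
converges.

\medskip
\textbf{The partition function.}
Let $M$ be a closed connected oriented surface of genus $\gen\geq2$. A hyperbolic
metric $g$ on $M$ has an area measure $\vg$ of total mass $V=4\pi(\gen-1)$, and a
Laplacian $\Delta_g$ with eigenvalues $0=\lambda_0<\lambda_1\leq\cdots$. Fix
$\mu>0$ and $\gamma\in(0,2]$, and set
\[
Q=\frac{\gamma}{2}+\frac{2}{\gamma},\qquad \cM=25-6Q^2\in(-\infty,1].
\]
Let $X$ be the Gaussian free field on $(M,g)$ with zero mean, and let $\G$ be its
Gaussian multiplicative chaos, formally $e^{\gamma X}\vg$ (see Section
\ref{sec:GFF}). The Liouville partition function is
\begin{equation}\label{defPi}
\Pi_{\gamma,\mu}(g)=\Big(\frac{{\det}'\Delta_g}{V}\Big)^{-1/2}
\int_\R e^{2Q(\gen-1)c}\,\E\big[\exp\big(-\mu e^{\gamma c}\G(M)\big)\big]\,dc .
\end{equation}
Multiplying by the ghost and matter contributions and integrating over the moduli
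space $\Mg$ gives the partition function of Liouville quantum gravity,
\begin{equation}\label{defZ}
Z_{\rm LQG}=\int_{\Mg}\det(P_g^*P_g)^{1/2}
\Big(\frac{{\det}'\Delta_g}{V}\Big)^{-\cM/2}\,\Pi_{\gamma,\mu}(g)\,d\tau .
\end{equation}
Here $g=g_\tau$ is a hyperbolic metric representing $\tau\in\Mg$, the measure
$d\tau$ is the Weil--Petersson volume, $P_g$ is the conformal Killing operator,
and the determinants are zeta regularized. Our purpose is to give a new proof of
the main result of Guillarmou--Rhodes--Vargas \cite[Theorem 1.2]{GRV}.

\begin{theorem}[Convergence of the partition function]\label{main}
For every $\gen\geq2$, $\mu>0$ and $\gamma\in(0,2]$, that is, for every
$\cM\leq1$, we have $Z_{\rm LQG}<\infty$.
\end{theorem}

\textbf{The estimate at the boundary of moduli space.}
Wolpert \cite{Wo2} estimated the determinants in \eqref{defZ}, and the integral in
\eqref{defPi} is a multiple of a negative moment of $\G(M)$. The difficulty is to
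control this moment as the surface degenerates. For $\cM=1$ a uniform bound is
not enough: the moment has to decay.

Call a simple closed geodesic \emph{short} if its length is less than $1$. Let
$\ell_1\leq\dots\leq\ell_n$ be the lengths of the short geodesics, and put
$\ell_j=1$ for $j>n$. For $1\leq i\leq 2\gen-3$, let $\Lambda_i$ be the least total
length of a family of disjoint simple closed geodesics that cuts $M$ into $i+1$
pieces. Put $\Lambda=\min(\Lambda_1,1)$, so that $\ell_1\leq\Lambda\leq1$.

\begin{theorem}[Decay of negative moments]\label{decay}
Let $\gamma\in(0,2]$ and $s,\delta>0$. There is $C=C(\gen,\gamma,s,\delta)$ such
that for every hyperbolic metric on $M$,
\[
\E\big[\G(M)^{-s}\big]\leq C\,\ell_1^{-\delta}\,\Lambda^{1/2}\prod_{j=1}^n\ell_j .
\]
\end{theorem}

Here is the idea. If $X$ were a function and $\nu\leq K\vg$ a probability measure,
Jensen's inequality would give $\int e^{\gamma X}d\vg\geq K^{-1}e^{\gamma X(\nu)}$,
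where $X(\nu)=\int X\,d\nu$. Proposition \ref{jensen} shows that this survives
renormalization in the sense of moments, uniformly in $g$ and with a loss
polynomial in $K$. So, unless $\G(M)$ is large, all such averages of $X$ are
bounded above. Since $X$ has zero mean, those with bounded $K$ are also bounded
below. The circle averages in the collar of the $j$-th short geodesic then give a
Brownian bridge of duration about $1/\ell_j$ that stays under a barrier, which
costs a factor $\ell_j$. Moreover, the increment across one of the collars is a
Gaussian of variance at least $1/\Lambda$ that stays bounded, which costs
$\Lambda^{1/2}$. We can afford to put the barrier at height $\ell_1^{-\eta}$ with
$\eta$ small, and at that height all polynomial losses are negligible.

\medskip
\textbf{Earlier work.}
The probabilistic construction of Liouville theory began on the sphere
\cite{DKRV}. Integrals over moduli were treated for the torus in \cite{DRV} and for
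the annulus in \cite{Re}. For $\gen\geq2$, the only earlier proof of Theorem
\ref{main} that we know is that of \cite{GRV}. We take from it the reduction to a
negative moment and the use of \cite{Wo2,SWY}. We also take from it the mechanism
of the decay, namely Brownian behavior in the collars combined with the zero mean
condition.

In \cite{GRV} this mechanism is implemented through uniform expansions of the
Green function and of the low eigenfunctions near each nodal surface, followed by
Kahane's inequality, Girsanov transforms and a stopping time decomposition. The
case $\gamma<2$ has its own argument. Proposition \ref{jensen} and Lemma
\ref{bridges} below replace all of these steps. For $\gamma=2$, the bound of
\cite[Section 5.2]{GRV} has a factor $\lambda_i^{1/2}$ for each small eigenvalue,
so it is sharper than Theorem \ref{decay} when there are several. Our factor
$\Lambda^{1/2}$ corresponds to $\lambda_1$ alone, which is enough for Theorem
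\ref{main}.

The tools behind Proposition \ref{jensen} have precedents on a fixed domain. The
Markov property is used to bound negative moments in \cite{DuSh}, and the effect
of a zero mean on the lower tail of the chaos is exploited in \cite{LRV,BOW}.
Splitting off the circle averages of the field on a cylinder is standard, see
\cite{DMS}.

Sections \ref{sec:geo}, \ref{subsec:GFF} and \ref{subsec:GMC} state the published
results that we use. None of the estimates proved in \cite{GRV} is among them.
Throughout, $C$ denotes a positive constant that may change from line to line. It
may depend on $\gen$, $\gamma$, $\mu$ and the exponents $s,\delta,\eta$, but never on
the metric.

\section{Geometric background}\label{sec:geo}

\subsection{Collars and injectivity radius}

We use the collar theorem in the form of \cite[Theorems 4.1.1 and 4.1.6]{Bu}. There
are $n\leq3\gen-3$ short geodesics, and they have pairwise disjoint collars
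\[
\mathcal{C}_j=[-w_j,w_j]_\rho\times(\R/2\pi\Z)_\theta,\qquad
g=d\rho^2+\sigma_j^2d\theta^2,\qquad \sigma_j=\frac{\ell_j}{2\pi}\cosh\rho,
\]
where $\sinh w_j=1/\sinh(\ell_j/2)$. A point $x$ with injectivity radius
$\inj(x)<1/2$ lies in some $\mathcal{C}_j$, and there
$\sinh\inj(x)=\sinh(\ell_j/2)\cosh\rho$.

In the coordinate $t$ given by $dt=d\rho/\sigma_j$, the collar becomes
$[0,T_j]\times\R/2\pi\Z$ with $g=\sigma_j^2(dt^2+d\theta^2)$ and
$T_j=\frac{4\pi}{\ell_j}\arctan(\sinh w_j)$. The function $1/\sigma_j$ has
$t$-derivative $-\tanh\rho$, and it equals
$\frac{2\pi}{\ell_j}\tanh(\ell_j/2)\leq\pi$ at both ends. Hence
\begin{equation}\label{collar}
\frac1{\ell_j}\leq T_j\leq\frac{20}{\ell_j},\qquad
\sigma_j\geq\frac{\ell_j}{2\pi},\qquad
\sigma_j\geq\frac15\ \text{ if }t\leq1\text{ or }t\geq T_j-1 .
\end{equation}

Put $r(x)=\min(\inj(x),1/2)$. This function is $1$-Lipschitz.

\begin{lemma}\label{cover}
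There are finitely many balls $B(x_k,r_k/3)$, with $r_k=r(x_k)$, that cover $M$ and
satisfy $\sum_k r_k^{3/2}\leq C$.
\end{lemma}

\begin{proof}
The part $\{|\rho|<\rho_0\}$ of $\mathcal{C}_j$ has area
$2\ell_j\sinh\rho_0\leq4\sinh(\ell_j/2)\cosh\rho_0$. Thus
$\vg(\{r<\varepsilon\})\leq4n\sinh\varepsilon$ for $\varepsilon\leq1/2$, and so
$\int_M r^{-1/2}d\vg\leq C$. Cover $M$ by finitely many balls $B(x,r(x)/9)$. By
Vitali's lemma, there is a disjoint subfamily $B(x_k,r_k/9)$ whose triples cover
$M$. The ball $B(x_k,r_k/9)$ has area at least $\pi r_k^2/81$, and $r\leq2r_k$ on
it. Therefore $\sum_kr_k^{3/2}\leq C\int_Mr^{-1/2}d\vg$.
\end{proof}

\subsection{Moduli space}

\begin{lemma}\label{integrable}
For every $a>0$, we have
$\int_{\Mg}\ell_1^{a}\prod_{j=1}^n\ell_j^{-2}\,d\tau<\infty$.
\end{lemma}

\begin{proof}
Let $N=3\gen-3$. By Bers' theorem \cite[Theorem 5.1.2]{Bu}, every hyperbolic metric
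has a pants decomposition with lengths $b_1,\dots,b_N\leq B(\gen)$. There are
finitely many topological types of pants decompositions. So $\Mg$ is covered by
finitely many Fenchel--Nielsen boxes $\{0<b_i\leq B,\ 0\leq\vartheta_i<2\pi\}$, and
in each of them $d\tau=C\prod_ib_i\,db_i\,d\vartheta_i$ by \cite{Wo1}.

If the $j$-th short geodesic is not a pants curve, then a pants curve crosses its
collar, so $2w_j\leq B$ and $\ell_j\geq1/C$. Hence
$\prod_j\ell_j^{-2}\leq C\prod_ib_i^{-2}$. Also $\ell_1\leq b_i$ for every $i$. The
integral over a box is thus at most $C\big(\int_0^Bb^{a/N-1}db\big)^N$.
\end{proof}

\subsection{Determinants and small eigenvalues}

Let $Z_g$ be the Selberg zeta function. Up to factors that depend only on $\gen$,
one has ${\det}'\Delta_g=Z_g'(1)$ and $\det(P_g^*P_g)^{1/2}=Z_g(2)$
\cite{DhPh,Sa}. Wolpert's estimates for these two values \cite{Wo2} read
\begin{equation}\label{wolpert}
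{\det}'\Delta_g\asymp\prod_{j=1}^n\frac{e^{-\pi^2/(3\ell_j)}}{\ell_j}
\prod_{0<\lambda_i<1/4}\lambda_i,\qquad
\det(P_g^*P_g)^{1/2}\asymp\prod_{j=1}^n\frac{e^{-\pi^2/(3\ell_j)}}{\ell_j^3}.
\end{equation}
Here $\asymp$ means that the ratio lies between two positive constants depending
only on $\gen$. (A smaller threshold in the definition of short geodesics would only
change these constants.) We also use the bounds of Schoen--Wolpert--Yau \cite{SWY}
and Otal--Rosas \cite{OtRo}:
\begin{equation}\label{swy}
\lambda_i\geq\Lambda_i/C\quad(1\leq i\leq2\gen-3),\qquad \lambda_{2\gen-2}>1/4 .
\end{equation}

\begin{lemma}\label{dets}
For $\cM\leq1$,
\[
\det(P_g^*P_g)^{1/2}\,({\det}'\Delta_g)^{-(\cM+1)/2}
\leq C\,\frac{\ell_1}{\Lambda}\prod_{j=1}^n\ell_j^{-3}.
\]
\end{lemma}

\begin{proof}
By \eqref{wolpert}, ${\det}'\Delta_g\leq C$, so it suffices to treat $\cM=1$. A
family of geodesics that cuts $M$ into $i+1$ pieces has at least $i$ members, so
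$\Lambda_i\geq\ell_i$. Since $\Lambda$ and all the $\ell_j$ are at most $1$,
\eqref{swy} gives
$\prod_{0<\lambda_i<1/4}\lambda_i\geq C^{-1}\Lambda\prod_{j\geq2}\ell_j$. Insert this
in \eqref{wolpert}.
\end{proof}

\section{Gaussian free field and a Jensen inequality for its chaos}\label{sec:GFF}

\subsection{Gaussian free field}\label{subsec:GFF}

We refer to \cite{Sh} for the facts in this subsection. Let $H$ be the space
$H^1(M)$ modulo constants, with the conformally invariant scalar product
$\langle u,u'\rangle=\frac1{2\pi}\int_M\langle du,du'\rangle_g\,d\vg$. Let $(e_i)$
be an orthonormal basis of $H$ made of nonconstant eigenfunctions of $\Delta_g$, and
let $(a_i)$ be independent standard Gaussians. The field is the random distribution
$X=\sum_ia_ie_i$. For $u\in H$ put $W(u)=\sum_ia_i\langle e_i,u\rangle$, so that
$\E[W(u)W(u')]=\langle u,u'\rangle$.

Write $m(u)=\int u\,dm$. The Gaussian variable $X(m)=\sum_ia_im(e_i)$ is defined for
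every signed measure $m$ that acts continuously on $H^1(M)$. This includes measures
with bounded density and uniform measures on smooth circles. We have $X(\vg)=0$. If
$m$ has total mass zero, then $X(m)=W(u_m)$, where $u_m\in H$ represents the linear
form $m$. In that case
\begin{equation}\label{duality}
\E[X(m)W(u)]=m(u),\qquad \E[X(m)^2]=\sup_{\|u\|\leq1}m(u)^2 .
\end{equation}

Let $U\subset M$ be an embedded open geodesic ball. Identify it conformally with
the unit disc $\D$, so that $g=\sigma^2|dz|^2$, and put $\D'=\{|z|\leq1/2\}$. Split
$H$ into $H^1_0(U)$ and its orthogonal complement $H^\perp$, whose elements are
harmonic in $U$. This gives the Markov decomposition
\[
X=X_\D+h\quad\text{on }U .
\]
Here $X_\D$ is the Dirichlet free field of $\D$, with covariance
$\log\frac{|1-z\bar w|}{|z-w|}$, and $h$ is a random harmonic function. The
increment $h(z)-h(w)$ is the image under $W$ of the element of $H^\perp$ that
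represents $u\mapsto u(z)-u(w)$ on $H^\perp$. In particular, the increments of $h$
are independent of $X_\D$. For $u\in H^\perp$, the mean value property gives
$|\nabla u|^2\leq\frac4\pi\int_\D|\nabla u|^2\leq8\|u\|^2$ on $\D'$. Therefore, on
every surface,
\begin{equation}\label{harm}
\E\big[(h(z)-h(w))^2\big]\leq8\qquad(z,w\in\D').
\end{equation}

\subsection{Gaussian multiplicative chaos}\label{subsec:GMC}

Let $X_\varepsilon(x)$ be the average of $X$ on the geodesic circle of radius
$\varepsilon$ about $x$. The chaos in \eqref{defPi} is the weak limit in probability
\[
\G=\lim_{\varepsilon\to0}\kappa_\varepsilon\,\varepsilon^{\gamma^2/2}
e^{\gamma X_\varepsilon}\,\vg ,
\]
where $\kappa_\varepsilon=1$ if $\gamma<2$, and
$\kappa_\varepsilon=|\log\varepsilon|^{1/2}$ if $\gamma=2$; see
\cite{Ka,DuSh,DRSV,Pow}. We need two standard facts about it, both local.

The first is the change of coordinates rule. In a ball $U$ as above,
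\begin{equation}\label{coord}
\G=\sigma^{\gamma Q}e^{\gamma h}\,\G_\D\quad\text{on }\D',
\end{equation}
where $\G_\D$ is a function of $X_\D$ whose law depends only on $\gamma$. It is the
law of the Liouville measure of the unit disc \cite[Proposition 2.1]{DuSh},
\cite[Section 6]{DRSV}.\footnote{To match the regularizations, note that
$\gamma Q=2+\gamma^2/2$. So \eqref{coord} holds with $\G_\D$ the limit of
$\kappa_\varepsilon(\varepsilon/\sigma)^{\gamma^2/2}e^{\gamma X_{\D,\varepsilon}}d^2z$,
where $X_{\D,\varepsilon}$ is the average of $X_\D$ on $g$-circles. Its variance is
$\log(\sigma/\varepsilon)+\log(1-|z|^2)+o(1)$. Its covariance is
$-\log\max(|z-w|,\varepsilon)+O(1)$ and converges to that of $X_\D$ uniformly away
from the diagonal. By \cite[Theorem 1.1]{JuSa}, such regularizations all give the
same limit law, also for $\gamma=2$.}

The second is that this one fixed law has all negative moments:
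\begin{equation}\label{negmom}
\E\big[\G_\D(\D')^{-s}\big]<\infty\qquad\text{for all }s>0 .
\end{equation}
See \cite[Proposition 3.6]{RoVa} or \cite{DuSh} for $\gamma<2$, and
\cite[Corollary 14]{DRSV} for $\gamma=2$.

\subsection{A uniform Jensen inequality}

\begin{proposition}\label{jensen}
Let $s>0$. For every hyperbolic metric $g$, every $K\geq2$ and every probability
measure $\nu\leq K\vg$,
\begin{equation}\label{eqjensen}
\E\bigg[\bigg(\frac{e^{\gamma X(\nu)}}{\G(M)}\bigg)^{s}\bigg]\leq K^{C},
\qquad C=C(\gen,\gamma,s).
\end{equation}
\end{proposition}

\begin{proof}
Since $K\geq2$, constant factors can be absorbed into $K^C$.

\emph{Step 1: $\nu$ is carried by a ball $B(x,r/3)$ with $r=r(x)$.}
This ball has area at most $r^2$, so $Kr^2\geq1$. Identify $U=B(x,r)$ with $\D$ so
that $\sigma=2a/(1-a^2|z|^2)$, where $a=\tanh(r/2)$. Then $2r/3\leq\sigma\leq1$. It
follows that $\nu$ is carried by $\D'$, that $\nu\leq K\,d^2z$, and that
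$\sigma\geq K^{-2}$.

Put $A=\G_\D(\D')$, and let $m$ be the probability measure $A^{-1}\G_\D$ on $\D'$. By
\eqref{coord} and the ordinary Jensen inequality,
$\G(M)\geq K^{-2\gamma Q}A\,e^{\gamma m(h)}$. Thus
\[
\frac{e^{\gamma X(\nu)}}{\G(M)}\leq
K^{2\gamma Q}\,A^{-1}\,e^{\gamma X_\D(\nu)}\,e^{\gamma(\nu(h)-m(h))}.
\]
Both $A$ and $m$ are functions of $X_\D$. Given $X_\D$, the variable $\nu(h)-m(h)$ is
an average of increments of $h$. By \eqref{harm} it is a centered Gaussian of
variance at most $8$. Integrating it out and applying the Cauchy--Schwarz inequality,
we bound the left side of \eqref{eqjensen} by
\[
K^{2s\gamma Q}\,e^{4s^2\gamma^2}\,\E[A^{-2s}]^{1/2}
\exp\big(s^2\gamma^2\,\E[X_\D(\nu)^2]\big).
\]
This is at most $K^C$, by \eqref{negmom} and because
\[
\E[X_\D(\nu)^2]\leq\iint\log\frac2{|z-w|}\,d\nu(z)\,d\nu(w)
\leq\log\iint\frac{2\,d\nu(z)\,d\nu(w)}{|z-w|}\leq\log(4\pi K).
\]

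\emph{Step 2: the general case.}
Using Lemma \ref{cover}, partition $M$ into Borel sets $M_k\subset B(x_k,r_k/3)$. Put
$p_k=\nu(M_k)\leq Kr_k^2$, and discard the indices with $p_k=0$. Then
$\nu=\sum_kp_k\nu_k$, where $\nu_k\leq(K/p_k)\vg$ is a probability measure on $M_k$.
H\"older's inequality with exponents $1/p_k$, followed by Step 1, gives
\[
\E\bigg[\bigg(\frac{e^{\gamma X(\nu)}}{\G(M)}\bigg)^{s}\bigg]
\leq\prod_k\E\bigg[\bigg(\frac{e^{\gamma X(\nu_k)}}{\G(M)}\bigg)^{s}\bigg]^{p_k}
\leq\Big(K\prod_kp_k^{-p_k}\Big)^{C}.
\]
Finally, by the inequality of arithmetic and geometric means and Lemma \ref{cover},
\[
\prod_k\big(p_k^{-1/4}\big)^{p_k}\leq\sum_kp_k^{3/4}
\leq K^{3/4}\sum_kr_k^{3/2}\leq CK^{3/4}.\qedhere
\]
\end{proof}

The choice $\nu=\vg/V$, for which $X(\nu)=0$, gives the following.

\begin{corollary}\label{uniform}
For every $s>0$, the moment $\E[\G(M)^{-s}]$ is bounded on $\Mg$.
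\end{corollary}

\section{Liouville theory at a fixed modulus}\label{sec:fixed}

\subsection{Proof of Theorem \ref{decay}}

Write $R=\Lambda^{1/2}\prod_{j=1}^n\ell_j$, and note that $R\geq\ell_1^{n+1}$. We use
the following estimate, which is proved in Section \ref{subsec:tail}.

\begin{lemma}\label{tail}
For every hyperbolic metric and every $L\geq1$,
\[
\P\big(\G(M)\leq e^L\big)\leq CL^{2n+1}R+C\ell_1^{-C}e^{-L},
\qquad C=C(\gen,\gamma).
\]
\end{lemma}

Let $\eta\in(0,1)$ and take $L=\ell_1^{-\eta}$. Then $\ell_1^{-C}e^{-L}$ and $e^{-sL}$
are at most a constant times $\ell_1^{n+1}$, hence at most $CR$. By H\"older's
inequality, Corollary \ref{uniform} and Lemma \ref{tail},
\begin{align*}
\E\big[\G(M)^{-s}\big]
&\leq e^{-sL}+\E\big[\G(M)^{-s/\eta}\big]^{\eta}\,\P\big(\G(M)\leq e^L\big)^{1-\eta}\\
&\leq CL^{2n+1}R^{1-\eta}\leq C\ell_1^{-(3n+2)\eta}R .
\end{align*}
Since $3n+2\leq9\gen$, any $\eta\leq\delta/(9\gen)$ proves the theorem. \qed

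\subsection{Brownian bridges in the collars}

Let $\nu_{j,t}$ be the uniform probability measure on the circle
$\{t\}\times\R/2\pi\Z$ of $\mathcal{C}_j$. For $t\in[0,T_j]$ put
\[
Y_j(t)=X(\nu_{j,t}),\qquad D_j=Y_j(T_j)-Y_j(0),\qquad
\beta_j(t)=Y_j(t)-Y_j(0)-\frac t{T_j}D_j .
\]

\begin{lemma}\label{bridges}\leavevmode
\begin{enumerate}
\item The $\beta_j$ are independent standard Brownian bridges of durations $T_j$, and
they are independent of $(D_1,\dots,D_n)$.
\item $\E[D_j^2]\leq T_j$ for every $j$.
\item If $\Lambda<1$, then $\E[D_j^2]\geq1/\Lambda$ for some $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $u\in H^1(M)$ write $u_j(t)=\nu_{j,t}(u)$.

(1) View $k_{j,t}(t')=\min(t,t')-tt'/T_j$ as a function of the coordinate $t'$ on
$\mathcal{C}_j$, and extend it by zero to $M$. By conformal invariance,
\[
\langle k_{j,t},u\rangle=\int_0^{T_j}k_{j,t}'\,u_j'
=u_j(t)-u_j(0)-\frac t{T_j}\big(u_j(T_j)-u_j(0)\big).
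\]
Hence $\beta_j(t)=W(k_{j,t})$. The function $k_{j,t}$ vanishes on
$\partial\mathcal{C}_j$ and on the other collars. So \eqref{duality} gives
$\E[D_i\beta_j(t)]=0$ and $\E[\beta_i(t')\beta_j(t)]=\mathbf{1}_{i=j}\,k_{j,t}(t')$.
All these variables are jointly Gaussian, and (1) follows.

(2) We have $(u_j(T_j)-u_j(0))^2\leq T_j\int_0^{T_j}(u_j')^2\leq T_j\|u\|^2$. Apply
\eqref{duality}.

(3) Take a disconnecting family of geodesics of total length $\Lambda<1$. Its members
are short; let $J$ be the set of their indices. Let $M'$ be a component of its
complement. Let $u$ be the continuous function that equals $\mathbf{1}_{M'}$ outside
$\bigcup_{j\in J}\mathcal{C}_j$ and is affine in $t$ on each of these collars. By
\eqref{collar}, $\|u\|^2\leq\sum_{j\in J}1/T_j\leq\Lambda$. For some $j\in J$, the
$j$-th geodesic has $M'$ on exactly one side. Then $|\E[D_jW(u)]|=1$ by
\eqref{duality}, so $1\leq\Lambda\,\E[D_j^2]$ by the Cauchy--Schwarz inequality.
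\end{proof}

From now on we take continuous versions of $\beta_j$ and $Y_j$.

\subsection{Proof of Lemma \ref{tail}}\label{subsec:tail}

If $n=0$, then $R=1$ and there is nothing to prove. Otherwise, cover each $[0,T_j]$ by
at most $T_j+1$ subintervals $I$ of length $1$, including the two \emph{end intervals}
$[0,1]$ and $[T_j-1,T_j]$. There are at most $C/\ell_1$ intervals in all. Let $\nu_I$
be the probability measure $dt\,d\theta/2\pi$ on
$I\times\R/2\pi\Z\subset\mathcal{C}_j$, so that $X(\nu_I)=\int_IY_j(t)\,dt$.

By \eqref{collar}, $\nu_I\leq2\pi\ell_1^{-2}\vg$ for every $I$, and $\nu_I\leq4\vg$ if
$I$ is an end interval. For an end interval we can therefore define a second
probability measure $\nu_I'\leq\vg$ by
\begin{equation}\label{flip}
\nu_I'=\frac{4\vg-\nu_I}{4V-1},\qquad\text{and then}\qquad
X(\nu_I')=-\frac{X(\nu_I)}{4V-1},
\end{equation}
because $X(\vg)=0$.

We discard two kinds of events. First, if $\nu$ is one of the measures $\nu_I$ or
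$\nu_I'$, then Markov's inequality and Proposition \ref{jensen} give
\[
\P\big(\G(M)\leq e^L,\ \gamma X(\nu)>2L\big)
\leq e^{-L}\,\E\Big[\frac{e^{\gamma X(\nu)}}{\G(M)}\Big]\leq C\ell_1^{-C}e^{-L}.
\]
Second, for each interval $I\subset[0,T_j]$,
\[
\P\big(\max_IY_j-\min_IY_j>L\big)\leq Ce^{-L}.
\]
To see this, write $\beta_j(t)=B_t-tB_{T_j}/T_j$ with $B$ a Brownian motion. The
oscillation of $Y_j$ on $I$ is at most that of $B$ plus $(|B_{T_j}|+|D_j|)/T_j$. Each
of the three terms has a Gaussian tail with absolute constants, by the reflection
principle, Lemma \ref{bridges}(2) and $T_j\geq1$.

The discarded events have total probability at most $C\ell_1^{-C}e^{-L}$. Suppose that
none of them occurs and that $\G(M)\leq e^L$. Then $X(\nu_I)\leq2L/\gamma$ for all
$I$. By \eqref{flip}, also $X(\nu_I)\geq-8VL/\gamma$ for the end intervals. With
$y=(8V/\gamma+1)L$, we get $Y_j\leq y$ on $[0,T_j]$ and $Y_j(0),Y_j(T_j)\geq-y$. Hence
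\begin{equation}\label{barrier}
\max_{[0,T_j]}\beta_j\leq2y\quad\text{and}\quad|D_j|\leq2y
\qquad\text{for all }j\leq n .
\end{equation}

By the law of the maximum of a Brownian bridge and \eqref{collar},
\[
\P(\max\beta_j\leq2y)=1-e^{-8y^2/T_j}\leq8y^2\ell_j .
\]
Moreover $\P(\max_j|D_j|\leq2y)\leq2y\Lambda^{1/2}$. This is trivial if $\Lambda=1$,
and otherwise it follows from Lemma \ref{bridges}(3) by bounding the Gaussian density.
By the independence in Lemma \ref{bridges}(1), the event \eqref{barrier} has
probability at most $CL^{2n+1}R$. \qed

\section{Liouville quantum gravity}

\subsection{Proof of Theorem \ref{main}}

Put $s=2Q(\gen-1)/\gamma$. The substitution $\xi=e^{\gamma c}\G(M)$ gives
\begin{equation}\label{subst}
e^{2Q(\gen-1)c}\exp\big(-\mu e^{\gamma c}\G(M)\big)\,dc
=\gamma^{-1}\,\G(M)^{-s}\,\xi^{s-1}e^{-\mu\xi}\,d\xi .
\end{equation}
Integrating over $\xi>0$, we obtain
\begin{equation}\label{reduced}
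Z_{\rm LQG}=C\int_{\Mg}\det(P_g^*P_g)^{1/2}\,({\det}'\Delta_g)^{-(\cM+1)/2}\,
\E\big[\G(M)^{-s}\big]\,d\tau .
\end{equation}
Apply Lemma \ref{dets} and Theorem \ref{decay} with $\delta=1/4$. Since
$\Lambda\geq\ell_1$, the integrand is at most
\[
C\,\ell_1^{3/4}\Lambda^{-1/2}\prod_{j=1}^n\ell_j^{-2}
\leq C\,\ell_1^{1/4}\prod_{j=1}^n\ell_j^{-2}.
\]
This is integrable by Lemma \ref{integrable}. \qed

\begin{remark}
Section \ref{sec:fixed} is needed only for $\cM=1$. If $\cM<1$, the factor
$({\det}'\Delta_g)^{(1-\cM)/2}$ dropped in Lemma \ref{dets} decays faster than any
power of $\ell_1$, so Corollary \ref{uniform} already gives convergence.
\end{remark}

\subsection{The random surface}

Divided by $Z_{\rm LQG}$, the weights in \eqref{defPi} and \eqref{defZ} define a
probability law for $(\tau,X,c)$. This gives a law for the modulus $\tau$ and the area
measure $e^{\gamma c}\G$. Formula \eqref{subst} recovers its description in
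\cite[Theorem 5.1]{GRV}. The total area $\xi$ has the Gamma density
$\mu^s\xi^{s-1}e^{-\mu\xi}/\Gamma(s)$ and is independent of $(\tau,\G/\G(M))$. The
density of $\tau$ is proportional to the integrand in \eqref{reduced}.

\end{document}
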